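\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\aff}{aff}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\begin{document}

\title{A short proof of the lower bound\\ for the distance Ramsey number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kupavskii, Raigorodskii and Titova proved that the distance Ramsey number satisfies
$R_D(s,s,d)\ge 2^{(1/(2[d/2])-o(1))s}$ for every fixed $d\ge 4$. We give a short
self-contained proof, which needs only elementary geometry, Tur\'an's theorem and the
union bound. It also gives an explicit error term, uniform in $d$.
\end{abstract}

\section{Introduction}

This note concerns a Ramsey-type problem for graphs that can be drawn in Euclidean
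space with edges of unit length. Throughout, $[x]$ is the integer part of $x$ and
logarithms are to base $2$.

\begin{defin}
We call a graph a \emph{distance graph in $\R^d$} if its vertices can be placed at
distinct points of $\R^d$ so that every edge has length $1$. Non-adjacent vertices may
also be at distance $1$.
\end{defin}

These graphs arise in Erd\H{o}s' unit distance problem and in the Nelson--Hadwiger
problem. A graph without edges is a distance graph in every dimension, so the following
quantity never exceeds the classical Ramsey number $R(s,t)$.

\begin{defin}
The \emph{distance Ramsey number} $R_D(s,t,d)$ is the least $n$ for which every
$n$-vertex graph $G$ has either $s$ vertices that induce a distance graph in $\R^d$, or
$t$ vertices that induce such a graph in the complement $\bar G$.
\end{defin}

Early lower bounds dealt with small dimensions. They give
$R_D(s,s,d)\ge 2^{s/2-o(s)}$ for $d=2,3$, and much smaller exponents for
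$4\le d\le 8$; see \cite[Theorems 1--3]{KRT} and the references there. The main result
of \cite{KRT} covers all higher dimensions.

\begin{theorem}[Kupavskii, Raigorodskii, Titova]\label{T:KRT}
For every fixed $d\ge 4$, as $s\to\infty$,
$$
R_D(s,s,d)\ge 2^{\left(\frac{1}{2[d/2]}-o(1)\right)s}.
$$
\end{theorem}

The same paper gives the upper bound $4^{(1+o(1))s/[d/2]}$, which we do not revisit.

The proof of Theorem \ref{T:KRT} in \cite{KRT} starts from the fact that a distance graph
in $\R^d$ has no subgraph $K_{3,\dots,3}$ with $[d/2]+1$ parts. It then combines
Erd\H{o}s' theorem on complete multipartite hypergraphs \cite{E64}, R\"odl's packing
theorem \cite{Rodl}, and the Erd\H{o}s--Kleitman--Rothschild count of graphs without a
given clique \cite{EKR}. Alon and Kupavskii \cite{AK} found a shorter route. They count
distance graphs by applying the Erd\H{o}s--Frankl--R\"odl theorem \cite{EFR} to the same
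forbidden subgraph, and Theorem \ref{T:KRT} follows from this count by the union bound.
The work is then done by the theorem of \cite{EFR}, whose standard proofs use
Szemer\'edi's regularity lemma or hypergraph containers (see \cite{BMS}).

We show that none of these tools is needed, and prove Theorem \ref{T:KRT} in the
following explicit form.

\begin{theorem}\label{T:main}
For all $d\ge 2$ and $s\ge 2^{d+1}$,
$$
\log R_D(s,s,d)>\frac{s}{2[d/2]}-8s^{1-\frac1{d+1}}\log s.
$$
\end{theorem}

For fixed $d$ the last term is $o(s)$, so Theorem \ref{T:main} contains
Theorem \ref{T:KRT}. That term remains $o(s/d)$ when $d$ grows subject to
$d+1\le \log s/(2\log\log s)$. For fixed $d$, a power saving could also be derived from
the refinement of \cite{EFR} by Balogh, Bollob\'as and Simonovits \cite{BBS}, and for
$d=2,3$ the error terms quoted in \cite{KRT} are better than ours. Our aim is the
simplicity of the proof.

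Theorem \ref{T:main} rests on the following count.

\begin{theorem}\label{T:count}
Let $d\ge 2$ and $s\ge 2^{d+1}$, and put $r=[d/2]$, $q=s^{1/(d+1)}$. Among the graphs
with vertex set $\{1,\dots,s\}$, at most
$$
2^{\left(1-\frac1r\right)\frac{s^2}{2}}\cdot s^{8s^2/q}
$$
are distance graphs in $\R^d$.
\end{theorem}

The idea is to cut the point set into blocks, each of which a unit sphere either contains
or nearly misses. Blocks exist because repeated intersection with spheres lowers the
dimension. Between two blocks either all distances equal $1$ or very few do, and in the
first case the blocks are orthogonal. So Tur\'an's theorem applies directly, with no
irregular pairs, no embedding lemma and no forbidden subgraph to search for.

The ingredients have predecessors. Blocks are a one-sided version of the
$\varepsilon$-good sets of Malliaris and Shelah \cite{MS}, and
Proposition \ref{P:pair} is the corresponding form of the fact that two good sets form
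an almost homogeneous pair (see \cite[Lemma 3.3]{CT}). Blocks also resemble the
non-degenerate hyperplanes and spheres of \cite{ET,AS}. Sudakov and Tomon \cite{ST}
proved a related regularity lemma for all hypergraphs defined by one polynomial. The
orthogonality argument in Proposition \ref{P:orth} goes back to Erd\H{o}s \cite{E60} and
is also used in \cite{KRT}. Encoding a graph by a reduced graph and a few exceptional
edges is the scheme of \cite{EFR}, and the final union bound is that of Erd\H{o}s
\cite{E47}. The contribution of this note is to see that blocks make this scheme
elementary for distance graphs.

Section \ref{S:count} contains the proof of Theorem \ref{T:count}, and
Section \ref{S:main} deduces Theorem \ref{T:main} from it.

\section{Proof of Theorem \ref{T:count}}\label{S:count}

Note that $q\ge 2$ and $q^d=s/q$. A \emph{unit sphere} is the set of all points of
$\R^d$ at distance $1$ from a given point.

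\begin{defin}
A finite set $A\subset\R^d$ is a \emph{block} if $|A|\ge 2q$ and every unit sphere that
does not contain $A$ contains at most $|A|/q$ points of $A$. Blocks $A$ and $B$ are
\emph{joined} if $|a-b|=1$ for all $a\in A$, $b\in B$.
\end{defin}

In particular, no block is joined to itself. We need three facts about blocks.

\begin{prop}\label{P:exist}
Every finite set $X\subset\R^d$ with $|X|\ge 2q^d$ contains a block.
\end{prop}

\begin{proof}
Suppose not, and put $X_0=X$. For $i=0,\dots,d-1$ in turn, the set $X_i$ has at least
$2q^{d-i}\ge 2q$ points and is not a block. So there is a unit sphere $S_{i+1}$ for which
$X_{i+1}=X_i\cap S_{i+1}$ satisfies $|X_i|/q<|X_{i+1}|<|X_i|$. In the end $|X_d|>2$.

Let $1\le i\le d-1$. Then $X_i\subset S_1$ and $S_{i+1}\ne S_1$. Hence
$X_{i+1}=X_i\cap H$, where the hyperplane $H$ is the perpendicular bisector of the centres
of $S_1$ and $S_{i+1}$. Since $X_{i+1}\ne X_i$, we get $\dim\aff X_{i+1}<\dim\aff X_i$.
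After these $d-1$ drops in dimension, $X_d$ lies on a line. But a line meets $S_1$ in at
most two points, a contradiction.
\end{proof}

\begin{prop}\label{P:pair}
If blocks $A$ and $B$, possibly equal, are not joined, then at most $2|A||B|/q$ pairs
$(a,b)\in A\times B$ satisfy $|a-b|=1$.
\end{prop}

\begin{proof}
Take $b_0\in B$ such that the unit sphere centred at $b_0$ does not contain $A$. At most
$|A|/q$ points of $A$ lie on this sphere, and each of them gives at most $|B|$ pairs. For
every other $a\in A$, the unit sphere centred at $a$ misses $b_0$, so $a$ gives at most
$|B|/q$ pairs.
\end{proof}

\begin{prop}\label{P:orth}
There are no $r+1$ pairwise joined blocks.
\end{prop}

\begin{proof}
Suppose that $A_1,\dots,A_{r+1}$ are pairwise joined, and let $L_i$ be the linear span of
the differences of points of $A_i$. Each $A_i$ has more than two points and lies on a
sphere, so $\dim L_i\ge 2$. For $a,a'\in A_i$ and $b,b'\in A_j$ with $i\ne j$ we have
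$$
2\langle a-a',b-b'\rangle=|a-b'|^2+|a'-b|^2-|a-b|^2-|a'-b'|^2=0.
$$
Thus the $L_i$ are pairwise orthogonal, and $d\ge 2(r+1)$, which is false.
\end{proof}

We also use Tur\'an's theorem \cite{Tur}: \emph{an $m$-vertex graph without $K_{r+1}$ has
at most $(1-1/r)m^2/2$ edges.} To see this, delete an inclusion-maximal clique, say of
size $j\le r$. Every vertex has at most $j-1\le(1-1/r)j$ neighbours in it, so at most
$(1-1/r)\bigl(j^2/2+j(m-j)\bigr)$ edges are lost, and induction on $m$ finishes the
argument.

\begin{proof}[Proof of Theorem \ref{T:count}]
Let $G$ be a distance graph on $\{1,\dots,s\}$, and identify its vertices with the points
of a realization in $\R^d$. Remove blocks $A_1,\dots,A_k$ one after another for as long as
possible. Then $k\le s/(2q)$, and by Proposition \ref{P:exist} the remaining set $A_0$ has
fewer than $2q^d=2s/q$ points. Let $T$ be the graph on $\{1,\dots,s\}$ in which two
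vertices are adjacent exactly when they lie in two joined blocks from this list. We
specify $G$ in three steps.

\smallskip
\emph{The graph $T$.} It is determined by the index of the part $A_i$ containing each
vertex, together with a graph on $\{1,\dots,[s/(2q)]\}$ that records the joined pairs.
This gives at most $s^s\,2^{(s/q)^2}\le s^{2s^2/q}$ possibilities.

\smallskip
\emph{The edges of $G$ in $T$.} By Proposition \ref{P:orth}, $T$ has no $K_{r+1}$. By
Tur\'an's theorem there are at most $2^{(1-1/r)s^2/2}$ possibilities once $T$ is given.

\smallskip
\emph{The edges of $G$ outside $T$.} At most $2s^2/q$ of them meet $A_0$. By
Proposition \ref{P:pair}, the number of the others is at most
$$
\frac12\sum_{i=1}^k\sum_{j=1}^k\frac{2|A_i||A_j|}{q}\le\frac{s^2}{q}.
$$
A set of at most $3s^2/q$ edges can be chosen in at most
$\bigl(\binom s2+1\bigr)^{3s^2/q}\le s^{6s^2/q}$ ways.

\smallskip
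The product of the three bounds is the one claimed.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

Keep $r$ and $q$ as above, and put $x=2^{s/(2r)}s^{-8s/q}$ and $n=[x]$. We must show that
$R_D(s,s,d)>x$, that is, $R_D(s,s,d)>n$. This is clear if $n<s$.

Otherwise let $G$ be the random graph $G(n,1/2)$. For a fixed set $S$ of $s$ vertices,
each of $G[S]$ and $\bar G[S]$ is a uniformly random graph on $S$. By
Theorem \ref{T:count}, each is a distance graph in $\R^d$ with probability at most
$$
2^{\left(1-\frac1r\right)\frac{s^2}{2}-\binom s2}\cdot s^{8s^2/q}=2^{s/2}x^{-s}.
$$
Since $s\ge 8$, the probability that this happens for some $S$, in $G$ or in $\bar G$, is
at most
$$
2\binom ns\,2^{s/2}x^{-s}\le\frac{2^{1+s/2}}{s!}<1.
$$
So for some $n$-vertex graph $G$, no $s$ vertices induce a distance graph in $G$ or in
$\bar G$. The induced subgraphs of $G$ have the same property, and therefore
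$R_D(s,s,d)>n$. \qed

\end{document}
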